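\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[Spectral submanifolds in time delay systems: a short proof]
{A short proof of the existence of spectral submanifolds in time delay systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

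\begin{document}

\begin{abstract}
A spectral submanifold (SSM) continues a spectral subspace of the linearization at an equilibrium to an invariant manifold of the nonlinear system.
Buza and Haller proved existence, smoothness, attractivity and pseudo-uniqueness for the SSM that belongs to the rightmost eigenvalues of a delay equation.
We give a short, self-contained proof of their theorem, with no added hypothesis and no loss of derivatives.
One contraction on sequences yields the manifold, the leaves of the attracting foliation and the projection along them.
Its difference quotients solve a linear contraction, which yields every order of smoothness.
No dual semigroups, variation of constants formula or earlier invariant manifold theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

A delay differential equation (DDE) has an infinite-dimensional phase space, but only finitely many eigenvalues of an equilibrium lie to the right of any vertical line.
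One therefore expects nearby trajectories to approach a finite-dimensional invariant manifold tangent to the corresponding eigenspace.
Such manifolds are called spectral submanifolds (SSMs) in the model reduction literature \cite{HP16}, and pseudo-unstable manifolds in dynamics.
They have been computed for DDEs both from equations \cite{SOS25} and from data \cite{ABH26}.
The theorem that justifies these reductions is due to Buza and Haller \cite{BH25}.

Their proof is set in the sun-star calculus of Diekmann et al.~\cite{DGVW95}.
It takes a Lipschitz manifold and its foliation from a theorem of Chen, Hale and Tan \cite{CHT97}.
Smoothness then comes from the theory of contractions on scales of Banach spaces \cite{VG87,DGVW95}, adapted to a cutoff that is smooth on only part of the phase space.
Smoothness of the reduced flow rests on a result in \cite{MM76}, and conjugacy between different SSMs on the method of \cite{BDL92}.
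The later version of the theorem for continuum vibrations \cite{BH26} also builds on \cite{CHT97,BDL92}, and refers to \cite{Irw80,LW95} for smoothness.
Related results have been obtained through center manifolds of maps \cite{FHW02}, cone conditions \cite{Ani20} and graph transforms \cite{Mac26}.

In this work, we prove the whole theorem directly, and most of our ingredients have a history.
Taking orbits as the unknowns is the method of Perron and Irwin \cite{Irw80,LW95}, and we write it in a form close to the generating maps of Chaperon \cite{Cha04,Cha08}.
The passage between a semiflow and one of its time maps is as in \cite{CHT97}.
Finding the asymptotic phase from a problem on the whole time axis is familiar from inertial manifolds \cite{Zel14}, and conjugating two manifolds along the leaves is the idea of Burchard, Deng and Lu \cite{BDL92}.
Our cutoff is a blid map in the sense of Belitskii and Rayskin \cite{BR17}; Chen \cite[Appendix~D.5]{Che19} noted the relevance of these maps to delay equations.

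The largest saving is in the proof of smoothness.
The usual obstacle is that substitution operators need not be differentiable on spaces of growing orbits.
We never differentiate such an operator.
Instead we subtract two orbits and apply Hadamard's lemma, as in the classical proof of differentiable dependence for ordinary differential equations \cite[Chapter~V]{Har64}.
We then show that the resulting difference quotient, as a function of both base points, is as smooth as the orbits are.
This gains one derivative, and the same step serves from $C^0$ to $C^1$ and at every higher order.
We have not seen the argument in this form elsewhere.

\subsection{Overview}

Fix a delay $h>0$ and let $X=C([-h,0];\R^n)$. We study
\begin{equation}\label{eq:DDE}
\dot x(t)=f(x_t),\qquad x_0=u,
\end{equation}
where $x_t(\theta)=x(t+\theta)$, and $f$ is a $C^k$ map from a neighbourhood of $0\in X$ to $\R^n$ with $f(0)=0$.
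Let $A$ be the generator of the linearized semigroup.

\begin{theorem}[Theorem 1, \cite{BH25}]\label{thm:intro}
Let $\Sigma=\{\lambda\in\sigma(A)\mid\re\lambda\ge\gamma\}$ be nonempty, and let the integer $1\le\ell\le k$ satisfy $\sup\re(\sigma(A)\setminus\Sigma)<\ell\inf\re\Sigma$.
Then \eqref{eq:DDE} has a locally invariant $C^\ell$ manifold through $0$, tangent there to the spectral subspace of $\Sigma$.
While a trajectory stays near $0$, it is within $O(e^{\gamma t})$ of a trajectory on this manifold, to which it projects along a $C^0$ foliation.
\end{theorem}

We prove the full version of this result, \cite[Theorem~12]{BH25}, which is Theorem~\ref{thm:main} below.
Section~\ref{sect:DDE} recalls the textbook facts about DDEs and composition maps that we use.
Beyond these we need only calculus in Banach spaces, the contraction principle, smoothness of flows in finite dimensions and, for the last part of the theorem, invariance of domain.
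Section~\ref{sect:statement} contains the statement and Section~\ref{sect:proof} the proof.
A routine lemma on dependence on initial data is proved in Appendix~\ref{sect:semiflow}.

\section{Delay equations}\label{sect:DDE}

\subsection{The semiflow}

We give $\R^n$ the maximum norm and $X$ the supremum norm $|\cdot|$, and write $B_\rho=\{u\in X\mid|u|<\rho\}$.
If $O\subset X$ is open and $f:O\to\R^n$ is $C^1$, then \eqref{eq:DDE} has a unique maximal solution for each $u\in O$, and $\varphi_t(u)=x_t$ defines a local semiflow \cite[Chapter~2]{HV93}.
For $V\subset O$, let $\cU(V)$ be the set of pairs $(t,u)$ such that $\varphi_s(u)$ is defined and lies in $V$ for all $0\le s\le t$.

A set $M$ is \emph{invariant relative to} $V$ if $\varphi_t(u)\in M$ whenever $u\in M$ and $(t,u)\in\cU(V)$.
It is \emph{locally invariant} if this holds for some neighbourhood $V$ of $0$, and hence for all smaller ones.

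We use the following standard fact of calculus.

\begin{lemma}[Composition maps, \cite{Irw72}]\label{lem:comp}
Let $K$ be a compact interval and $g:Y\to Y'$ a $C^m$ map of Banach spaces.
Then $v\mapsto g\circ v$ is a $C^m$ map $C(K;Y)\to C(K;Y')$ whose derivatives are computed pointwise.
In particular, its $i$-th derivative has norm at most $\sup\|D^ig\|$.
\end{lemma}

\subsection{Linearization about a stationary state}

Suppose $f(0)=0$ and put $L=Df(0)$.
Let $T(t)$ be the solution semigroup of $\dot x(t)=Lx_t$, with generator $A$.
Given $\gamma\in\R$, set
\begin{equation}\label{eq:Sigma}
\begin{gathered}
\Sigma=\{\lambda\in\sigma(A)\mid\re\lambda\ge\gamma\},\qquad \Sigma'=\sigma(A)\setminus\Sigma,\\
\alpha=\inf\re\Sigma,\qquad\beta=\sup\re\Sigma',
\end{gathered}
\end{equation}
with $\beta=-\infty$ if $\Sigma'$ is empty.

\begin{proposition}[Chapter 7, \cite{HV93}]\label{prop:linear}
Every right half-plane contains finitely many points of $\sigma(A)$, so $\beta<\gamma\le\alpha$.
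The spectral projection $P$ of $\Sigma$ and the projection $Q=\id-P$ commute with $T(t)$.
The space $X_\Sigma=PX$ is finite-dimensional, and $T$ extends to a group on it.
For all $a<\alpha$ and $b>\beta$,
\[
e^{at}\|T(-t)P\|\to0\quad\text{and}\quad e^{-bt}\|T(t)Q\|\to0\qquad\text{as }t\to\infty.
\]
\end{proposition}

We write $X_{\Sigma'}=QX$.

\section{Statement of results}\label{sect:statement}

Our hypotheses are the following.
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} (Setup) The set $O\subset X$ is an open neighbourhood of $0$, the map $f:O\to\R^n$ is $C^k$ with $1\le k\le\infty$, and $f(0)=0$.
\item\label{A2} (Spectral subset) The set $\Sigma$ in \eqref{eq:Sigma} is nonempty.
\item\label{A3} (Spectral gap) The integer $1\le\ell\le k$ satisfies $\beta<\ell\alpha$.
\end{enumerate}
The choice $\ell=1$ always satisfies \ref{A3}.

\begin{theorem}\label{thm:main}
Under \ref{A1}--\ref{A3}, there are an open neighbourhood $U\subset O$ of $0$ and a set $W^\Sigma\subset U$ with the following properties.
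\begin{enumerate}[label=\upshape(\roman*)]
\item\label{st1} \textup{(Invariant manifold)} $W^\Sigma$ is a $C^1$ submanifold through $0$, tangent there to $X_\Sigma$, and invariant relative to $U$.
\item\label{st2} \textup{(Smoothness)} $W^\Sigma$ is $C^\ell$. It is $C^k$ if $\alpha>0$, and so in particular if $\gamma>0$.
The restriction of $\varphi$ to $\cU(W^\Sigma)$ extends to a flow that is of the same class jointly in time and state.
\item\label{st3} \textup{(Attractivity)} There are a continuous retraction $\pi:U\to W^\Sigma$ and a constant $C$ such that, for all $(t,u)\in\cU(U)$,
\[
\pi(\varphi_t(u))=\varphi_t(\pi(u)),\qquad
|\varphi_t(u)-\varphi_t(\pi(u))|\le Ce^{\gamma t}|u-\pi(u)|.
\]
The fibres of $\pi$ form a $C^0$ foliation of $U$.
Each is an open piece of the graph of a Lipschitz $C^1$ map $X_{\Sigma'}\to X_\Sigma$, and $\pi^{-1}(0)$ is tangent to $X_{\Sigma'}$ at $0$.
\item\label{st4} \textup{(Pseudo-uniqueness)} Let $W_1$ and $W_2$ be locally invariant $C^1$ submanifolds tangent to $X_\Sigma$ at $0$.
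Then there are a neighbourhood $V$ of $0$ and a homeomorphism $g:W_1\cap V\to W_2\cap V$ with
\[
\varphi_t(g(u))=g(\varphi_t(u)),\qquad(t,u)\in\cU(W_1\cap V).
\]
If $\gamma>0$, every such manifold agrees with $W^\Sigma$ near $0$.
If $\gamma<0$, every locally invariant $C^1$ submanifold tangent to $X_{\Sigma'}$ at $0$ agrees with $\pi^{-1}(0)$ near $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof occupies Section~\ref{sect:proof}.
\end{proof}

\begin{remark}
In \cite[Theorem~12]{BH25}, the set $\Sigma'$ is assumed nonempty, the fibres are only asserted to be Lipschitz, and $C$ may depend on $u$ (the uniform estimate is noted in Remark~13 there).
If $\alpha>0$, or if \ref{A3} admits a largest $\ell$, one manifold serves for all admissible $\ell$.
With $\Sigma'\neq\emptyset$, the only other case is $k=\infty$ and $\alpha=0$.
There the manifold depends on $\ell$, as it does in \cite{BH25}; this cannot be avoided even without delay \cite{Str79}.
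\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

\subsection{Cutoff and choice of constants}

We truncate the values of the function $u$ instead of multiplying $f$ by a function of its norm.
Take a smooth $\chi:\R\to(-2,2)$ such that $\chi(s)=s$ for $|s|\le1$, $|\chi'|\le1$, and $\chi'$ has compact support.
Let $\chi$ act on $\R^n$ componentwise, and define
\[
\chi_\rho(u)(\theta)=\rho\,\chi(u(\theta)/\rho),\qquad f_\rho=L+(f-L)\circ\chi_\rho .
\]
By Lemma~\ref{lem:comp}, the map $\chi_\rho:X\to B_{2\rho}$ is smooth, each of its derivatives is bounded, and $\|D\chi_\rho\|\le1$.
For small $\rho$, the derivatives of $f$ up to order $\ell$ are bounded on $B_{2\rho}\subset O$.
So $f_\rho$ is $C^k$ on all of $X$, its derivatives of orders $1,\dots,\ell$ are bounded, and
\[
\omega_\rho:=\sup_X\|Df_\rho-L\|\le\sup_{B_{2\rho}}\|Df-L\|\to0\qquad\text{as }\rho\to0.
\]
Let $\psi$ be the semiflow of $\dot x(t)=f_\rho(x_t)$.
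Since $f_\rho=f$ on $B_\rho$, the semiflows $\varphi$ and $\psi$ have the same trajectories within $B_\rho$.

\begin{lemma}\label{lem:semiflow}
Fix $\tau>h$. For small $\rho$, the semiflow $\psi$ is defined on $[0,\infty)\times X$ and has the following properties.
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{sf1} The maps $\psi_t$, $0\le t\le\tau$, have a common Lipschitz constant $\Lambda$.
\item\label{sf2} The map $F:=\psi_\tau$ is $C^k$, and $DF,\dots,D^\ell F$ are bounded.
Moreover, $DF(0)=T(\tau)$, and $\sup_X\|DF-T(\tau)\|\to0$ as $\rho\to0$.
\item\label{sf3} There is a Lipschitz $C^k$ map $\dot F:X\to X$ with $\frac{d}{dt}\psi_{\tau+t}(u)=\dot F(\psi_t(u))$ for $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is carried out in Appendix~\ref{sect:semiflow}.
\end{proof}

Taking first $a$ close to $\alpha$ and then $b$ close to $\beta$, we can arrange that
\[
\beta<b<a<\alpha,\qquad b<\gamma,\qquad b<\ell a,\qquad\text{and } a>0\text{ if }\alpha>0.
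\]
Put
\[
\nu=e^{b\tau},\qquad\mu=e^{a\tau},\qquad S=T(-\tau)P,\qquad N=F-T(\tau).
\]
By Proposition~\ref{prop:linear}, we can fix $\tau>h$ so large that $\|QT(\tau)\|<\nu/4$ and $\|S\|<1/(4\mu)$.
By Lemma~\ref{lem:semiflow}, we can then fix $\rho$ so small that
\begin{equation}\label{eq:bounds}
\|Q\,DF(u)\|\le\frac{\nu}{4},\qquad\|S\,DN(u)\|\le\frac14,\qquad\|S\|\le\frac{1}{4\mu}\qquad\text{for all }u\in X.
\end{equation}

\subsection{Orbits as fixed points}

We apply $Q$ and $S$ to the equation $u_{j+1}=F(u_j)$. Since $S$ is injective on $X_\Sigma$, the equation is equivalent to the pair
\begin{equation}\label{eq:split}
Qu_{j+1}=QF(u_j),\qquad Pu_j=S\big(u_{j+1}-N(u_j)\big).
\end{equation}
Let the index set $I$ be $\Z^{\le0}$, $\Z^{\ge0}$ or $\Z$, and let $\Pi$ be $P$, $Q$ or $0$, respectively.
An \emph{orbit} is a sequence $\bu=(u_j)_{j\in I}$ in $X$ with $u_{j+1}=F(u_j)$ whenever $j,j+1\in I$.
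For an arbitrary sequence, put
\[
\Gamma(\bu)_j=QF(u_{j-1})+S\big(u_{j+1}-N(u_j)\big),
\]
omitting the first summand if $j-1\notin I$ and the second if $j+1\notin I$.
For $p\in\Pi X$, let $\delta_0p$ be the sequence with entry $p$ at $j=0$ and zeros elsewhere.
By \eqref{eq:split}, the equation
\begin{equation}\label{eq:fp}
\bu=\Gamma(\bu)+\delta_0p
\end{equation}
says exactly that $\bu$ is an orbit with $\Pi u_0=p$.

Write $\|\bu\|_\kappa=\sup_{j\in I}\kappa^{-j}|u_j|\in[0,\infty]$.
For every $\kappa\in[\nu,\mu]$, the bounds \eqref{eq:bounds} give
\begin{equation}\label{eq:contraction}
\|\Gamma(\bu)-\Gamma(\bv)\|_\kappa\le\frac14\Big(\frac\nu\kappa+\frac\kappa\mu+1\Big)\|\bu-\bv\|_\kappa\le\frac34\|\bu-\bv\|_\kappa .
\end{equation}

\begin{lemma}[Shadowing]\label{lem:shadow}
Let $\kappa\in[\nu,\mu]$ and $p\in\Pi X$, and let $\bv$ be a sequence whose defect $d=\|\Gamma(\bv)+\delta_0p-\bv\|_\kappa$ is finite.
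There is exactly one orbit $\bu$ with $\Pi u_0=p$ and $\|\bu-\bv\|_\kappa<\infty$, and it satisfies $\|\bu-\bv\|_\kappa\le4d$.
If $p$ and each $v_j$ depend continuously on a parameter, and $d$ is locally bounded, then each $u_j$ depends continuously on that parameter.
\end{lemma}

\begin{proof}
By \eqref{eq:contraction}, the right side of \eqref{eq:fp} is a $\frac34$-contraction of the complete metric space $\{\bu\mid\|\bu-\bv\|_\kappa<\infty\}$.
Its $m$-th iterate starting from $\bv$ lies within $4d(3/4)^m$ of the fixed point, for every $m\ge0$.
Each entry of this iterate is a continuous function of $p$ and finitely many entries of $\bv$.
So $u_j$ is a locally uniform limit of continuous functions of the parameter.
\end{proof}

If $\bv$ is itself an orbit, its defect is $d=|p-\Pi v_0|$.

\subsection{The manifold and the foliation}

We use Lemma~\ref{lem:shadow} on each of the three index sets.

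\smallskip\noindent\emph{The manifold: $I=\Z^{\le0}$.}
Take $\bv=0$ and $\kappa=\nu$.
For each $\xi\in X_\Sigma$ there is exactly one orbit $\by(\xi)$ with $Py_0(\xi)=\xi$ and $\|\by(\xi)\|_\nu<\infty$; in particular, $\by(0)=0$.
Thus
\[
W:=\{u_0\mid\bu\text{ is an orbit on }\Z^{\le0}\text{ with }\|\bu\|_\nu<\infty\}=y_0(X_\Sigma)
\]
is a graph over $X_\Sigma$.
Now take $\bv=\by(\xi')$, $p=\xi$ and $\kappa=\mu$.
The orbit so obtained is again $\by(\xi)$, because $\|\cdot\|_\nu\le\|\cdot\|_\mu$ on $\Z^{\le0}$. Hence
\begin{equation}\label{eq:W}
\|\by(\xi)-\by(\xi')\|_\mu\le4|\xi-\xi'| .
\end{equation}

\smallskip\noindent\emph{The leaves: $I=\Z^{\ge0}$.}
The sets
\[
M(u):=\Big\{u'\in X\;\Big|\;\sup_{j\ge0}\nu^{-j}|F^j(u')-F^j(u)|<\infty\Big\}
\]
partition $X$, and we call them leaves.
Take $v_j=F^j(u)$ and $\kappa=\nu$.
For each $\zeta\in X_{\Sigma'}$ there is exactly one orbit $\bz(\zeta)$ that starts in $M(u)$ and has $Qz_0(\zeta)=\zeta$.
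Thus $M(u)=z_0(X_{\Sigma'})$ is a graph over $X_{\Sigma'}$, and
\begin{equation}\label{eq:M}
|F^j(u')-F^j(u)|\le4\nu^j|Q(u'-u)|,\qquad j\ge0,
\end{equation}
for any two points $u,u'$ of the same leaf.

\smallskip\noindent\emph{The projection: $I=\Z$.}
Take $v_j=F^j(u)$ for $j\ge0$, $v_j=0$ for $j<0$, and $\kappa=\nu$.
The sequence $\Gamma(\bv)-\bv$ equals $Su$ at $j=-1$ and $-Qu$ at $j=0$, and vanishes elsewhere. So $d$ is finite and locally bounded in $u$.
A point lies in $W\cap M(u)$ exactly when it is the entry $u_0$ of an orbit on $\Z$ with $\|\bu-\bv\|_\nu<\infty$.
Therefore $W\cap M(u)$ is a single point $\pi(u)$, and $\pi:X\to W$ is a continuous retraction whose fibres are the leaves.
The bijection $(\pi,Q):X\to W\times X_{\Sigma'}$ has a continuous inverse, by Lemma~\ref{lem:shadow} on $\Z^{\ge0}$, so the leaves form a $C^0$ foliation.

\smallskip\noindent\emph{Continuous time.}
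Each $\psi_t$ is Lipschitz, fixes $0$ and commutes with $F$.
Applied entrywise, it therefore sends orbits to orbits, and keeps finite weighted norms and distances finite.
It follows that $\psi_t(M(u))\subset M(\psi_t(u))$, and that
\begin{equation}\label{eq:invariance}
\psi_t(y_j(\xi))=y_j(\xi(t))\quad\text{for }j\le0,\qquad\text{where }\xi(t):=P\psi_t(y_0(\xi)).
\end{equation}
In particular $\psi_t(W)\subset W$, so $\psi_t(\pi(u))\in W\cap M(\psi_t(u))$. This means that
\begin{equation}\label{eq:commute}
\pi\circ\psi_t=\psi_t\circ\pi .
\end{equation}
For $j\tau\le t<(j+1)\tau$, the estimate \eqref{eq:M} and the inequality $b<\gamma$ give
\begin{equation}\label{eq:rate}
|\psi_t(u)-\psi_t(\pi(u))|\le4\Lambda\|Q\|\,\nu^j|u-\pi(u)|\le Ce^{\gamma t}|u-\pi(u)|,
\end{equation}
with $C=4\Lambda\|Q\|e^{|b|\tau}$.

\subsection{Smoothness}

The next lemma applies to both $\by$ and $\bz$. Its first hypothesis is where the spectral gap will enter.

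\begin{lemma}\label{lem:smooth}
Let $\Omega\subset\Pi X$ be open, and let $\bu(p)$, $p\in\Omega$, be solutions of \eqref{eq:fp} with $\|\bu(p)-\bu(q)\|_\kappa\le4|p-q|$.
Suppose that an integer $1\le m\le k$ and a number $\eta>0$ satisfy:
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{ha} $\kappa\eta^i\in[\nu,\mu]$ for $0\le i<m$, and $\kappa^j\le\eta^j$ for all $j\in I$;
\item\label{hb} $DF,\dots,D^mF$ are bounded on the union of all the segments $[u_j(p),u_j(q)]$.
\end{enumerate}
Then each $u_j:\Omega\to X$ is $C^m$.
\end{lemma}

\begin{proof}
For $(p,q)\in\Omega^2$, put
\[
G_j(p,q)=\int_0^1DF\big(su_j(p)+(1-s)u_j(q)\big)\,ds,
\]
so that $F(u_j(p))-F(u_j(q))=G_j(p,q)\,(u_j(p)-u_j(q))$.
Define a linear operator $\cG=\cG(p,q)$ on sequences by
\[
(\cG\bw)_j=QG_{j-1}w_{j-1}+S\big(w_{j+1}-(G_j-T(\tau))w_j\big),
\]
with the same omissions as in $\Gamma$.
Subtracting two copies of \eqref{eq:fp} shows that $\bw=\bu(p)-\bu(q)$ solves
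\begin{equation}\label{eq:difference}
\bw=\cG\bw+\delta_0(p-q).
\end{equation}
The bounds \eqref{eq:bounds} survive averaging.
So, as in \eqref{eq:contraction}, $\cG$ has norm at most $\frac34$ for every weight in $[\nu,\mu]$.
In particular, \eqref{eq:difference} has only one solution with $\|\bw\|_\kappa<\infty$.

We show by induction on $r=0,\dots,m$ that every $u_j$ is $C^r$, with
\begin{equation}\label{eq:IH}
\|D^iu_j\|\le C\eta^{ij},\qquad1\le i\le r.
\end{equation}
Here $C$ stands for constants independent of $j$, $p$ and $q$.
For $r=0$ the claim is continuity, which holds by hypothesis.
Assume it for some $r<m$.
By the chain rule, each term in an $i$-th derivative of the integrand of $G_j$ is one of $DF,\dots,D^{i+1}F$, applied to derivatives of $u_j$ whose orders add up to $i$.
By \ref{hb} and \eqref{eq:IH}, the map $G_j$ is therefore $C^r$, with
\begin{equation}\label{eq:G}
\|D^iG_j\|\le C\eta^{ij},\qquad0\le i\le r.
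\end{equation}

Let $\mathcal Y$ be the Banach space of sequences $Y=(Y_j)_{j\in I}$ of $C^r$ maps $Y_j:\Omega^2\to\mathcal L(\Pi X,X)$ such that
\[
[Y]_i:=\sup_{j\in I}\,\sup_{\Omega^2}\,(\kappa\eta^i)^{-j}\|D^iY_j\|<\infty,\qquad0\le i\le r.
\]
The operator $\cG$ acts on such sequences pointwise in $(p,q)$.
By the Leibniz rule, $D^i(\cG Y)$ is $\cG D^iY$ plus terms that pair $D^{i-i'}G_j$ with $D^{i'}Y_j$ for some $i'<i$.
The weight $\kappa\eta^i$ lies in $[\nu,\mu]$, so the first term contributes at most $\frac34[Y]_i$ to $[\cG Y]_i$.
For the others, \eqref{eq:G} gives $\|D^{i-i'}G_j\|\,\|D^{i'}Y_j\|\le C(\kappa\eta^i)^j[Y]_{i'}$. Hence
\[
[\cG Y]_i\le\tfrac34[Y]_i+C\sum_{i'<i}[Y]_{i'} .
\]
In the norm $\sum_i\varepsilon^i[Y]_i$ on $\mathcal Y$, with $0<\varepsilon\le1$, the operator $\cG$ thus has norm at most $\frac34+Cr\varepsilon$.
This is less than $1$ for small $\varepsilon$.
So $Y=\cG Y+\delta_0\imath$ has a solution $Y\in\mathcal Y$, where $\imath:\Pi X\to X$ is the inclusion.

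The sequence $Y(p,q)(p-q)$ solves \eqref{eq:difference} and has finite $\kappa$-norm. By uniqueness,
\[
u_j(p)-u_j(q)=Y_j(p,q)(p-q).
\]
Since $Y_j$ is continuous, $u_j$ is Fr\'echet differentiable, with $Du_j(p)=Y_j(p,p)$.
Since $Y_j$ is $C^r$, the map $u_j$ is $C^{r+1}$.
Finally, $\|D^{i+1}u_j\|\le C\kappa^j\eta^{ij}\le C\eta^{(i+1)j}$ for $0\le i\le r$, by \ref{ha}.
This is \eqref{eq:IH} for $r+1$.
\end{proof}

\subsection{Return to the original equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{st1}--\ref{st3}]
By \eqref{eq:W}, we may apply Lemma~\ref{lem:smooth} to $\by$ with $\kappa=\mu$, $\eta=\min\{\mu,1\}$ and $m=\ell$.
Condition \ref{ha} holds because $\nu<\mu^\ell$, and \ref{hb} holds by Lemma~\ref{lem:semiflow}\ref{sf2}.
So every $y_j$, and hence $W$, is $C^\ell$.

If $\alpha>0$, then $\mu>1$ and $\eta=1$, so \ref{ha} holds for every $m$.
For a ball $\Omega\subset X_\Sigma$, the sets $y_j(\overline\Omega)$ are compact and shrink to $0$ as $j\to-\infty$.
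The segments in \ref{hb} then lie in one compact set, so \ref{hb} holds for every integer $m\le k$.
In this case every $y_j$, and hence $W$, is $C^k$.

By \eqref{eq:M}, the lemma also applies to $\bz$, with $\kappa=\eta=\nu$ and $m=1$.
So each leaf is a Lipschitz $C^1$ graph.

For tangency, let $\bz$ belong to the leaf $M(0)$, so that $\bz(0)=0$.
Differentiating $y_0=F^j\circ y_{-j}$ and $z_j=F^j\circ z_0$ at $0$ gives, for all $j\ge1$,
\begin{align*}
\|Q\,Dy_0(0)\|&=\|(QT(\tau))^jDy_{-j}(0)\|\le4(\nu/\mu)^j,\\
\|P\,Dz_0(0)\|&=\|S^jDz_j(0)\|\le4(\nu/\mu)^j .
\end{align*}
Both left sides therefore vanish. So $W$ is tangent to $X_\Sigma$, and $M(0)$ to $X_{\Sigma'}$.

For the flow, note that $\xi(t)=P\psi_{\tau+t}(y_{-1}(\xi))$.
By Lemma~\ref{lem:semiflow}\ref{sf3} and \eqref{eq:invariance},
\[
\dot\xi(t)=H(\xi(t)),\qquad H:=P\circ\dot F\circ y_{-1}.
\]
The vector field $H$ on the finite-dimensional space $X_\Sigma$ is Lipschitz and $C^\ell$ (and $C^k$ if $\alpha>0$).
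Its flow $\vartheta_t$ is thus global and jointly of that class.
So is the flow $y_0\circ\vartheta_t\circ P$ on $W$, which extends $\psi_t|_W$.

Finally, set
\[
U=B_\rho\cap\pi^{-1}(B_\rho),\qquad W^\Sigma=W\cap U=W\cap B_\rho .
\]
Then $\pi$ retracts $U$ onto $W^\Sigma$, with fibres $M(w)\cap B_\rho$.
Let $(t,u)\in\cU(U)$.
For $0\le s\le t$ we have $\varphi_s(u)=\psi_s(u)$, and \eqref{eq:commute} gives $\psi_s(\pi(u))=\pi(\varphi_s(u))\in W^\Sigma$.
This curve lies in $B_\rho$, so it equals $\varphi_s(\pi(u))$.
With \eqref{eq:rate}, this proves \ref{st3} for the map $\pi|_U$.
Taking $u\in W^\Sigma$ gives the invariance in \ref{st1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{st4}]
We continue to use the global map $\pi:X\to W$.

\smallskip\noindent\emph{Conjugacy.}
Near $0$, each $W_i$ is the graph over $X_\Sigma$ of a $C^1$ map whose derivative vanishes at $0$.
Choose $R<\rho$ so small that each $W_i$ is invariant relative to $B_R$ and
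\begin{equation}\label{eq:flat}
|Q(u-u')|\le\tfrac18|u-u'|,\qquad u,u'\in W_i\cap B_R .
\end{equation}
By \eqref{eq:M} with $j=0$, two distinct points of a leaf violate \eqref{eq:flat}.
So $\pi$ is injective on $W_i\cap B_R$.
Since $\dim W_i=\dim W$, invariance of domain shows that $\pi$ maps $W_i\cap B_R$ homeomorphically onto an open subset of $W$. Put
\[
W_0=\pi(W_1\cap B_{R/2})\cap\pi(W_2\cap B_{R/2}),\qquad V=B_R\cap\pi^{-1}(W_0).
\]
Then $V$ is an open neighbourhood of $0$, we have $W_i\cap V\subset B_{R/2}$, and $\pi:W_i\cap V\to W_0$ is a homeomorphism.
Define $g:W_1\cap V\to W_2\cap V$ by $\pi\circ g=\pi$.

Let $(t,u)\in\cU(W_1\cap V)$ and $w(s)=\psi_s(g(u))$.
By \eqref{eq:commute}, $\pi(w(s))=\pi(\varphi_s(u))\in W_0$ for $0\le s\le t$.
As long as $w$ has stayed in $B_R$, it is a trajectory of $\varphi$ in $W_2\cap V$, and so $w(s)=g(\varphi_s(u))\in B_{R/2}$.
By continuity, $w$ cannot leave $B_R$ during $[0,t]$.
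Hence $\varphi_t(g(u))=g(\varphi_t(u))$.

\smallskip\noindent\emph{The case $\gamma>0$.}
Here $\mu>1$. Take $W_1=W^\Sigma$.
For $j\le0$ and $0\le s\le\tau$, the point $\psi_s(y_j(\xi))$ lies in $W$ and has norm at most $4\Lambda|\xi|$.
For small $\xi$, all these points lie in $W_1\cap V$, so $u_j=g(y_j(\xi))$ is an orbit in $W_2\cap V$.
By \eqref{eq:flat}, \eqref{eq:split} and \eqref{eq:bounds},
\[
\tfrac78|u_j|\le|Pu_j|\le\tfrac1{4\mu}|u_{j+1}|+\tfrac14|u_j|,\qquad j<0 .
\]
Thus $|u_j|\le\mu^{-1}|u_{j+1}|$, so $\|\bu\|_\nu\le\|\bu\|_\mu<\infty$ and $u_0\in W$.
Consequently $g(y_0(\xi))=u_0=\pi(u_0)=y_0(\xi)$.
The homeomorphism $g$ is the identity near $0$, so $W_2$ and $W^\Sigma$ agree there.

\smallskip\noindent\emph{The case $\gamma<0$.}
Here $\nu<1$.
Let $\widetilde M$ be a locally invariant $C^1$ submanifold tangent to $X_{\Sigma'}$ at $0$.
Choose $R<\rho$ so that $\widetilde M$ is invariant relative to $B_R$ and $|u|\le2|Qu|$ on $\widetilde M\cap B_R$.
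If $u\in\widetilde M$ and $|u|<R/\Lambda$, its trajectory stays in $B_R$ up to time $\tau$.
So $F(u)\in\widetilde M\cap B_R$, and $|F(u)|\le2|QF(u)|\le\nu|u|$ by \eqref{eq:bounds}.
Since $\nu<1$, we may iterate this and obtain $u\in M(0)$.
Thus $\widetilde M\subset M(0)$ near $0$.
Both are graphs over a neighbourhood of $0$ in $X_{\Sigma'}$, so they agree near $0$.
\end{proof}

\section{Conclusions}

All four parts of the theorem of Buza and Haller follow from the fixed point equation \eqref{eq:fp} and the bounds \eqref{eq:bounds}.
The equation is a contraction for every weight in $[\nu,\mu]$.
Changing the index set gives the manifold, the leaves and the projection.
Changing the weight gives the derivatives: when $\mu<1$, the $i$-th derivative of a backward orbit carries the weight $\mu^i$, and the gap condition $\beta<\ell\alpha$ lets us keep $\mu,\dots,\mu^\ell$ in that interval.

The results of \cite{BH25} on nonresonant spectral subsets (Theorems~15 and~16) and on explicit conditions for inertial manifolds (Theorem~18) are separate statements, which we have not reproved.

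\appendix

\section{Smoothness of the semiflow}\label{sect:semiflow}

\begin{proof}[Proof of Lemma~\ref{lem:semiflow}]
Assume $\omega_\rho\le1$, and put $c=2(\|L\|+1)$ and $t^+=\max\{t,0\}$.
Give $C([-h,\tau];\R^n)$ the norm $\sup_te^{-ct^+}|x(t)|$.
On this space the initial value problem reads $x=Ju+\cN(x)$, where
\[
(Ju)(t)=u(\min\{t,0\}),\qquad\cN(x)(t)=\int_0^{t^+}f_\rho(x_s)\,ds .
\]
By Lemma~\ref{lem:comp}, the map $\cN$ is $C^k$, and its derivatives of orders $1,\dots,\ell$ are bounded.
The linear map $x\mapsto x_s$ has norm at most $e^{cs}$, so
\[
\|D\cN(x)\|\le\frac{\|L\|+\omega_\rho}{c}\le\frac12,\qquad\|D\cN(x)-D\cN(0)\|\le\frac{\omega_\rho}{c}.
\]
By the contraction principle and the inverse function theorem, $\id-\cN$ is a $C^k$ diffeomorphism.
Hence the solution $\Phi(u)=(\id-\cN)^{-1}(Ju)$ exists on $[-h,\tau]$ for every $u\in X$, and by repetition for all positive times.
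The map $\Phi$ is $C^k$, with
\[
D\Phi(u)=\big(\id-D\cN(\Phi(u))\big)^{-1}J .
\]
The inverse in this formula has norm at most $2$, and $\|J\|=1$.
So $\|D\Phi\|\le2$ and $\|D\Phi(u)-D\Phi(0)\|\le4\omega_\rho/c$.
Differentiating the formula shows inductively that $D^2\Phi,\dots,D^\ell\Phi$ are bounded.
Since $\Phi(0)=0$ and $Df_\rho(0)=L$, the operator $D\Phi(0)$ is the solution operator of $\dot x(t)=Lx_t$.
As $\psi_t(u)=\Phi(u)_t$, this proves \ref{sf1} and \ref{sf2}.

Every solution $x$ is $C^1$ on $(0,\infty)$, and $\tau>h$.
So $t\mapsto x_{\tau+t}\in X$ is differentiable for $t\ge0$, with derivative $\theta\mapsto f_\rho(x_{\tau+t+\theta})$.
This gives \ref{sf3} with $\dot F(u)(\theta)=f_\rho(\Phi(u)_{\tau+\theta})$.
The map $\dot F$ is Lipschitz because $f_\rho$ and $\Phi$ are, and it is $C^k$ by Lemma~\ref{lem:comp}.
\end{proof}

\begin{thebibliography}{DGVW95}

\bibitem[ABH26]{ABH26} G. Abbasciano, G. Buza and G. Haller, \emph{Data-driven reduced modeling of delayed dynamical systems via spectral submanifolds}, arXiv:2605.22299 (2026).

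\bibitem[Ani20]{Ani20} M. Anikushin, \emph{Inertial manifolds and foliations for asymptotically compact cocycles in Banach spaces}, arXiv:2012.03821 (2020).

\bibitem[BR17]{BR17} G. Belitskii and V. Rayskin, \emph{A new method of extension of local maps of Banach spaces. Applications and examples}, arXiv:1706.08513 (2017).

\bibitem[BDL92]{BDL92} A. Burchard, B. Deng and K. Lu, \emph{Smooth conjugacy of centre manifolds}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{120} (1992), 61--77.

\bibitem[BH25]{BH25} G. Buza and G. Haller, \emph{Existence of spectral submanifolds in time delay systems}, arXiv:2512.22062 (2025).

\bibitem[BH26]{BH26} G. Buza and G. Haller, \emph{Spectral submanifold reduction for PDEs describing nonlinear continuum vibrations}, arXiv:2607.10675 (2026).

\bibitem[Cha04]{Cha04} M. Chaperon, \emph{Stable manifolds and the Perron--Irwin method}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1359--1394.

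\bibitem[Cha08]{Cha08} M. Chaperon, \emph{Invariant manifold theory via generating maps}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 1175--1180.

\bibitem[Che19]{Che19} D. Chen, \emph{Existence and regularity of invariant graphs for cocycles in bundles: partial hyperbolicity case}, arXiv:1903.07483 (2019).

\bibitem[CHT97]{CHT97} X.-Y. Chen, J. K. Hale and B. Tan, \emph{Invariant foliations for $C^1$ semigroups in Banach spaces}, J. Differential Equations \textbf{139} (1997), 283--318.

\bibitem[DGVW95]{DGVW95} O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel and H.-O. Walther, \emph{Delay Equations: Functional-, Complex-, and Nonlinear Analysis}, Springer, 1995.

\bibitem[FHW02]{FHW02} T. Faria, W. Huang and J. Wu, \emph{Smoothness of center manifolds for maps and formal adjoints for semilinear FDEs in general Banach spaces}, SIAM J. Math. Anal. \textbf{34} (2002), 173--203.

\bibitem[HV93]{HV93} J. K. Hale and S. M. Verduyn Lunel, \emph{Introduction to Functional Differential Equations}, Springer, 1993.

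\bibitem[HP16]{HP16} G. Haller and S. Ponsioen, \emph{Nonlinear normal modes and spectral submanifolds: existence, uniqueness and use in model reduction}, Nonlinear Dynam. \textbf{86} (2016), 1493--1534.

\bibitem[Har64]{Har64} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, 1964.

\bibitem[Irw72]{Irw72} M. C. Irwin, \emph{On the smoothness of the composition map}, Quart. J. Math. Oxford Ser. (2) \textbf{23} (1972), 113--133.

\bibitem[Irw80]{Irw80} M. C. Irwin, \emph{A new proof of the pseudostable manifold theorem}, J. London Math. Soc. (2) \textbf{21} (1980), 557--566.

\bibitem[LW95]{LW95} R. de la Llave and C. E. Wayne, \emph{On Irwin's proof of the pseudostable manifold theorem}, Math. Z. \textbf{219} (1995), 301--321.

\bibitem[Mac26]{Mac26} L. E. MacDonald, \emph{Locally invariant manifolds and foliations}, arXiv:2604.18202 (2026).

\bibitem[MM76]{MM76} J. E. Marsden and M. McCracken, \emph{The Hopf Bifurcation and Its Applications}, Springer, 1976.

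\bibitem[Str79]{Str79} S. J. van Strien, \emph{Center manifolds are not $C^\infty$}, Math. Z. \textbf{166} (1979), 143--145.

\bibitem[SOS25]{SOS25} B. Szaksz, G. Orosz and G. St\'ep\'an, \emph{Spectral submanifolds in time delay systems}, Nonlinear Dynam. (2025).

\bibitem[VG87]{VG87} A. Vanderbauwhede and S. A. van Gils, \emph{Center manifolds and contractions on a scale of Banach spaces}, J. Funct. Anal. \textbf{72} (1987), 209--224.

\bibitem[Zel14]{Zel14} S. Zelik, \emph{Inertial manifolds and finite-dimensional reduction for dissipative PDEs}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{144} (2014), 1245--1327.

\end{thebibliography}

\end{document}
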